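\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\nat{{\mathbb N}}
\def\U{{\mathcal U}}
\def\ep{\varepsilon}
\begin{document}
\title[Symmetric spreading models without asymptotic symmetry]
{A short construction of a space with symmetric spreading models
which is not asymptotically symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge, Kutzarova and Odell showed that a reflexive Banach space with
uniformly symmetric spreading models need not be asymptotically symmetric.
We give a simpler example, governed by one two-sided inequality. Given
$1<p<\infty$ and $\ep>0$, it can be chosen so that each normalized basic
sequence has a subsequence $(1+\ep)$-equivalent to the unit vector basis
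of $\ell_p$. The constant in the original theorem was $4$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In a stable Banach space, in the sense of Krivine and Maurey \cite{KM},
iterated limits of the norm of a sum may be taken in any order. Junge,
Kutzarova and Odell \cite{JKO} studied the spaces in which a change of order
costs at most a fixed factor. Thus $X$ is {\em asymptotically symmetric\/}
(a.s.) if there is $C<\infty$ such that
\begin{equation}\label{eq:as}
\lim_{n_1,\U_1}\ldots\lim_{n_m,\U_m}\Big\|\sum_{i=1}^m x^i_{n_i}\Big\|
\le C\lim_{n_{\sigma(1)},\U_{\sigma(1)}}\ldots
\lim_{n_{\sigma(m)},\U_{\sigma(m)}}\Big\|\sum_{i=1}^m x^i_{n_i}\Big\|
\end{equation}
for every finite family of bounded sequences $(x^i_n)_n$ in $X$, all
ultrafilters $\U_i$ on $\nat$ and every permutation $\sigma$. For later work
on this class see \cite{AM} and \cite{KuM}.

Applying \eqref{eq:as} to multiples of a single sequence shows that the
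spreading models of an a.s.\ space are uniformly symmetric. Theorem~0.3 of
\cite{JKO} says that the converse is false, even for reflexive spaces. It is
proved there in a stronger form, Theorem~2.1: for each $1<p<\infty$ there is
a reflexive space, not a.s., in which every normalized basic sequence has a
subsequence $4$-equivalent to the unit vector basis of $\ell_p$. Both
statements are contained in the following theorem.

\begin{thm}\label{thm:main}
For all $1<p<\infty$ and $\ep>0$ there is a reflexive Banach space $X$ with
a $1$-unconditional basis and the following properties.
\begin{itemize}
\item[a)] Each normalized basic sequence in $X$ has a subsequence
$(1+\ep)$-equivalent to the unit vector basis of $\ell_p$. In particular,
all spreading models of $X$ are $(1+\ep)$-symmetric.
\item[b)] $X$ is not a.s. Indeed \eqref{eq:as} fails for every $C$, even for
normalized weakly null sequences.
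\end{itemize}
\end{thm}

We keep the outer frame of \cite{JKO}. The space is an $\ell_p$-sum of
spaces $X_k$ of arrays with $k$ rows, and the norm of $X_k$ is a supremum of
seminorms with lower $\ell_p$ estimates. What changes is the source of the
asymmetry. In \cite{JKO} it is built into the norm through lexicographically
ordered lists of ``permissible'' sets, which visit the rows in increasing
order and carry weights from the ball of $\ell_q^k$. The proof identifies the
span of a permissible set, obtains the lower estimate by compactness and by
spacing and padding the lists, and obtains the upper estimate by splitting a
list into three parts.

Here there are no permissible sets, and the norm treats all rows alike. We
take finitely many mixed norms on arrays and form their $p$-variations over
intervals of columns. This operation is the construction $Z_p(\mathbf F)$ of
\cite{OS2}, where earlier work of Prus is credited. The resulting seminorms
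are almost additive on successive vectors (Lemma~\ref{lem:key}). That one
fact gives the lower estimate, the upper estimate and the failure of
\eqref{eq:as}. For the last of these we read a $k\times k$ square of unit
vectors first by columns and then by rows.

Notation is fixed in \S1, and the proof is in \S2.

\section{Preliminaries}

A sequence $(y_m)$ is {\em $C$-equivalent\/} to the unit vector basis of
$\ell_p$ if there are $A,B\ge1$ with $AB\le C$ and
$A^{-1}\|c\|_p\le\|\sum c_my_m\|\le B\|c\|_p$ for all finitely supported
$c=(c_m)$. Such a sequence is {\em $C$-symmetric\/}: permuting the
coefficients multiplies the norm by at most $C$. Spreading models are
understood to be generated by normalized basic sequences. They do not change
on passing to a subsequence, so the second assertion in
Theorem~\ref{thm:main}~a) follows from the first.

Our spaces have $1$-unconditional bases arranged in finite {\em columns\/},
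numbered by integers $n$. For an interval $E\subseteq\nat$, the vector $Ex$
is the part of $x$ lying in the columns $n\in E$. Finitely supported vectors
$x_1,x_2,\ldots$ are {\em successive\/} if, for $m<m'$, every column on which
$x_m$ is nonzero precedes every column on which $x_{m'}$ is nonzero. Zero
vectors are allowed.

We use three textbook facts. An $\ell_p$-sum of reflexive spaces is reflexive
for $1<p<\infty$. A normalized basic sequence in a reflexive space is weakly
null. Finally, by the Bessaga--Pe\l czy\'nski selection argument \cite{BP},
for $\eta>0$ any normalized weakly null sequence has a subsequence $(y_m)$
with $\sum\|y_m-x_m\|<\eta$ for some normalized successive vectors $x_m$.

\section{The space and its asymptotic behavior}

Fix $0<\delta\le\min(1,p-1)$ with $2\delta<\ep$, and put
$s=p/(1+\delta)\ge1$. Let $k\in\nat$, and consider finitely supported arrays
$x=(x(i,n))$ with rows $1\le i\le k$ and columns $n\ge k$. For
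$\emptyset\ne I\subseteq\{1,\ldots,k\}$ define seminorms
$$
\varphi_I(x)=|I|^{-1/p}\Big(\sum_{i\in I}\max_n|x(i,n)|^s\Big)^{1/s},
\qquad
|x|_I=\sup\Big(\sum_j\varphi_I(E_jx)^p\Big)^{1/p},
$$
the supremum being over all finite sequences of intervals $E_1<E_2<\cdots$.
Put
$$
\varphi(x)=\max_I\varphi_I(x),\qquad \|x\|=\max_I|x|_I ,
$$
so that $\varphi(x)\le\|x\|$. Let $X_k$ be the completion under $\|\cdot\|$,
and let $X=(\sum_k X_k)_p$. All these seminorms increase with the moduli of
the entries, so the unit vectors form a $1$-unconditional basis of $X$. Its
$n$th column is finite, since it meets $X_k$ only for $k\le n$.

If $x\in X_k$ is supported in row $i$, the definition gives
\begin{equation}\label{eq:row}
|x|_I^p=\|x\|_p^p/|I|\quad\text{if } i\in I,
\qquad |x|_I=0\quad\text{otherwise.}
\end{equation}
So each of the $k$ rows spans $\ell_p$ isometrically, and $X_k$ is their
direct sum. Hence $X_k$ is isomorphic to $\ell_p$, and $X$ is reflexive.

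\begin{lem}\label{lem:key}
If $x_1,\ldots,x_N$ are successive in $X_k$, then for every $I$,
\begin{equation}\label{eq:key}
\sum_m|x_m|_I^p\le\Big|\sum_m x_m\Big|_I^p
\le\sum_m|x_m|_I^p+2\delta\sum_m\varphi(x_m)^p .
\end{equation}
\end{lem}

\begin{proof}
The intervals used for $x_m$ may be taken between its first and last nonzero
columns. Listing them for $m=1,\ldots,N$ gives the left inequality.

For the right one, we first show that disjointly supported vectors $z_m$
satisfy
\begin{equation}\label{eq:phi}
\varphi_I\Big(\sum_m z_m\Big)^p
\le\sum_m\varphi_I(z_m)^p+\delta\sum_m\varphi(z_m)^p .
\end{equation}
Partition $I$ into sets $I_m$ so that, in each row $i\in I_m$, the largest
modulus of an entry of the sum is attained by $z_m$. Ignore the empty $I_m$,
and put $b_m=\sum_{i\in I_m}\max_n|z_m(i,n)|^s$. The convexity of
$t^{1+\delta}$, with weights $|I_m|/|I|$, and the inequality
$t^\delta\le1+\delta t$ give
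$$
\frac1{|I|}\Big(\sum_m b_m\Big)^{1+\delta}
\le\frac1{|I|}\sum_m\Big(\frac{|I|}{|I_m|}\Big)^{\delta}b_m^{1+\delta}
\le\sum_m\frac{b_m^{1+\delta}}{|I|}
+\delta\sum_m\frac{b_m^{1+\delta}}{|I_m|}.
$$
The left side is $\varphi_I(\sum z_m)^p$. Since
$b_m^{1+\delta}/|I|\le\varphi_I(z_m)^p$ and
$b_m^{1+\delta}/|I_m|=\varphi_{I_m}(z_m)^p$, this proves \eqref{eq:phi}.

Now let $x=\sum x_m$ and $E_1<E_2<\cdots$. Let $M_j=\{m:E_jx_m\ne0\}$ if this
set has at least two elements, and $M_j=\emptyset$ otherwise. Then
$$
\varphi_I(E_jx)^p\le\sum_m\varphi_I(E_jx_m)^p
+\delta\sum_{m\in M_j}\varphi(x_m)^p .
$$
This is trivial if $M_j=\emptyset$, and otherwise it follows from
\eqref{eq:phi}. If $m\in M_j$, the interval $E_j$ contains the first or the
last nonzero column of $x_m$. So each $m$ lies in at most two of the sets
$M_j$, and summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
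We begin with b). Let $e^i_n$ be the unit vectors of $X_k$. By
\eqref{eq:row}, each row $(e^i_n)_n$ is normalized and weakly null. Take $k$
copies of each row, and consider
$$
w=\sum_{i=1}^k\sum_{j=1}^k e^i_{n(i,j)} .
$$

Suppose first that the integers $n(i,j)$ increase as $(i,j)$ runs through
$(1,1),(2,1),\ldots,(k,1),(1,2),\ldots$. The vectors
$u_j=\sum_i e^i_{n(i,j)}$ are then successive, and
$\varphi_I(u_j)^p=k^\delta$ for $I=\{1,\ldots,k\}$. Therefore
$\|w\|^p\ge k^{1+\delta}$.

Suppose instead that they increase as $(i,j)$ runs through
$(1,1),(1,2),\ldots,(1,k),(2,1),\ldots$. Now the vectors
$v_i=\sum_j e^i_{n(i,j)}$ are successive. We have $\varphi(v_i)=1$, and
$\sum_i|v_i|_I^p=k$ for every $I$ by \eqref{eq:row}. Thus \eqref{eq:key}
gives $\|w\|^p\le k+2\delta k\le3k$.

Taking iterated limits along a free ultrafilter in these two orders, we see
that \eqref{eq:as} forces $C^p\ge k^\delta/3$. Since $k$ is arbitrary, b)
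follows.

For a), let $\eta>0$ be small and let $(y_m)$ be a normalized basic sequence
in $X$. By \S1 we may assume that $\sum\|y_m-x_m\|<\eta$, where the $x_m$ are
normalized and successive. Let $P_k$ be the projection of $X$ onto $X_k$.
Since $\varphi\le\|\cdot\|$, the right side of \eqref{eq:key} yields
\begin{equation}\label{eq:upper}
\Big\|\sum_m c_mx_m\Big\|^p
\le(1+2\delta)\sum_k\sum_m|c_m|^p\|P_kx_m\|^p=(1+2\delta)\|c\|_p^p .
\end{equation}

For the lower estimate, a gliding hump lets us use one set $I_k$ in each
$X_k$. Pass to a subsequence such that $\lambda_k=\lim_m\|P_kx_m\|^p$ exists
for every $k$. As $\sum\lambda_k\le1$, there is $K_0$ with
$\sum_{k>K_0}\lambda_k<\eta$. By the pigeonhole principle we may also assume
that for each $k\le K_0$ a single set $I_k$ satisfies
$\|P_kx_m\|=|P_kx_m|_{I_k}$ for all $m$. Choose recursively a further
subsequence and integers $K_0<K_1<\cdots$ such that
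$$
\sum_{K_0<k\le K_{m-1}}\|P_kx_m\|^p<\eta
\qquad\text{and}\qquad P_kx_m=0\ \text{ for } k>K_m .
$$
For $K_{m-1}<k\le K_m$ choose $I_k$ with $\|P_kx_m\|=|P_kx_m|_{I_k}$. Then
$\sum_k|P_kx_m|_{I_k}^p>1-\eta$ for every $m$, and the left side of
\eqref{eq:key} yields
\begin{equation}\label{eq:lower}
\Big\|\sum_m c_mx_m\Big\|^p
\ge\sum_k\sum_m|c_m|^p\,|P_kx_m|_{I_k}^p\ge(1-\eta)\|c\|_p^p .
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower}, the corresponding subsequence of
$(y_m)$ satisfies
$$
\big((1-\eta)^{1/p}-\eta\big)\|c\|_p\le\Big\|\sum_m c_my_m\Big\|
\le\big((1+2\delta)^{1/p}+\eta\big)\|c\|_p .
$$
Since $2\delta<\ep$, the ratio of the two constants is less than $1+\ep$ when
$\eta$ is small enough.
\end{proof}

\begin{remark}
In \cite[Remarks~2.2]{JKO} it is asked whether the constant $4$ can be
lowered to $1+\ep$. Theorem~\ref{thm:main} shows that it can when $\ep$ is
prescribed in advance. Our space depends on $\ep$ through $\delta$. We do not
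know whether a single reflexive space which is not a.s.\ can satisfy a) for
every $\ep>0$. A reflexive space which satisfies a) for every $\ep>0$ and yet
has an asymptotic version $\ell_r$, $r\ne p$, is constructed in \cite{OS1}.
\end{remark}

\end{document}
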